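\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\can}{\mathsf{can}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Alg}{{}_e^C\!\mathbf{Alg}_e^C}
\newcommand{\one}{^{\langle 1\rangle}}
\newcommand{\two}{^{\langle 2\rangle}}

\title{\Large\bf A SHORT PROOF OF THE PULLBACK THEOREM\\
FOR PRINCIPAL COACTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\noindent\small{\bf Abstract:}
We give a short proof of the theorem of Hajac and Wagner that a fibre product
of two principal coactions is principal as soon as one of its two defining maps
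is onto. The coalgebra is arbitrary, the coactions need not be multiplicative,
and the proof starts from the definitions. We replace the invertible entwining
by a datum that every fibre product inherits automatically. A connection is
then obtained in the direct product of the two pieces from the identity
$(1+d)(1-d)+d^2=1$. Nothing has to be proved about the algebra over which the
pieces are glued.\par}

{\footnotesize\tableofcontents}

\section{Introduction and preliminaries}

Bundles are often built by gluing, and one needs to know that the result is
still a bundle. For projective modules, this is guaranteed by Milnor's patching
over a fibre product of rings in which one of the two maps is surjective
\cite[\S2]{mi}. The noncommutative counterparts of principal bundles are the
principal coactions of Brzezi\'nski and Hajac \cite{bh04}. They were glued
along two surjections in \cite[Lemma~3.2]{hkmz}, in the setting of comodule
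algebras. Hajac and Wagner \cite[Theorem~2.2]{hw} proved that one surjection is
enough and that any coalgebra may coact (see also \cite[Section~3.2.2]{bh09}).
The aim of this paper is to prove their theorem, in the same generality, by a
shorter argument.

The proof in \cite{hw} that the pullback $P$ of a surjection
$\pi_1\colon P_1\to P_{12}$ and a morphism $\pi_2\colon P_2\to P_{12}$ is
principal has two parts. The first constructs an invertible entwining on $P$.
For this, $P_{12}$ and $\pi_2(P_2)$ are shown to be principal, and their
entwinings and inverse entwinings are compared with each other and with those
of $P_1$ and $P_2$. The second part reaches a strong connection on $P$ in three
approximations. The last of them calls for a colinear splitting of $\pi_2$ over
its image, and for a new strong connection on $P_1$ whose right leg lies in
$\pi_1^{-1}(\pi_2(P_2))$.

We dispense with the first part altogether. Once a connection is available, it
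suffices to know that both coactions can be read off inside one bimodule. We
call such a bimodule a frame. Frames pass to products and to subalgebras, hence
to all pullbacks, and the invertibility of the entwining comes out at the end
as a consequence. For the second part, we work in $P_1\times P_2$. We lift a
connection on $P_2$ to a map $\lambda$ with values in $P\ot P$. The defect $d$
of this lift takes values in $\ker\pi_1\times 0$, which lies in $P$ and is an
ideal of the whole product. Multiplying an arbitrary connection $\ell_1$ on
$P_1$ by $d$ from both sides therefore moves both of its legs into $P$, and
\[
\lambda+d*\lambda+d*\ell_1*d
\]
is a connection on $P$. No image or preimage is examined, $\pi_2$ is never
split, and the axioms of an entwining are never used.

Several ingredients come from earlier work, although we prove all that we need.
Frames are modelled on Takeuchi's observation that an entwining makes $A\ot C$
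a coring \cite[Proposition~2.2]{b02}. The formulas relating connections to
equivariant projectivity are those of \cite[Lemma~2.3]{bh04}, and
Proposition~\ref{crit} is a variant of the resulting criterion
\cite[Lemma~1.1]{hw}. That unitality can be dropped from the criterion was noted
for Hopf algebras in \cite[Lemma~3.3]{dhh}. The plan of lifting a connection
along colinear splittings and then correcting it goes back to \cite{hkmz}, as
does the inclusion \eqref{sJ} below. Finally, the same three-term pattern
appears if one expands the map $\ell_{LR}$ that serves in
\cite[Lemma~2.1]{hw} to treat preimages of principal subalgebras. What we add
is a criterion whose first half is hereditary, and the observation that this
pattern, read in $P_1\times P_2$, then settles the whole theorem.

The rest of this section fixes the setting and establishes the criterion.
Section~2 contains the proof of the pullback theorem, and Section~3 evaluates
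the resulting formula for the quantum Hopf fibration.

All vector spaces and unadorned tensor products are over a fixed field.
Algebras, their homomorphisms and their modules are unital, and $m$ denotes
multiplication. We fix a coalgebra $(C,\Delta,\eps)$ and a group-like element
$e\in C$. Omitting summation signs, we write $\Delta(c)=c_{(1)}\ot c_{(2)}$, and
$\Delta_A(a)=a_{(0)}\ot a_{(1)}$, ${}_A\Delta(a)=a_{(-1)}\ot a_{(0)}$ for right
and left coactions. A factor written next to a tensor multiplies the adjacent
leg: $w(x\ot y)=wx\ot y$ and $(x\ot y)w=x\ot yw$. For linear maps $f,h$ on $C$
whose values can be multiplied, we put $(f*h)(c):=f(c_{(1)})h(c_{(2)})$. The
unit $c\mapsto\eps(c)1$ of this convolution is again denoted by~$\eps$.

\subsection{Algebras with two coactions and their fibre products}

As in \cite{hw}, an object of the category $\Alg$ is an algebra $A$ that is both
a right and a left $C$-comodule, with $\Delta_A(1)=1\ot e$ and
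${}_A\Delta(1)=e\ot 1$. No other relation among the three structures is
imposed. A morphism is an algebra homomorphism that is colinear on both sides.
By a \emph{subobject} we mean a unital subalgebra that is a subcomodule for
both coactions.

The product $P_1\times P_2$ of two objects is an object with the direct-sum
coactions. The pullback of morphisms $\pi_i\colon P_i\to P_{12}$, $i=1,2$, is
the fibre product
\begin{equation}\label{fp}
P:=\{(p_1,p_2)\in P_1\times P_2\mid \pi_1(p_1)=\pi_2(p_2)\}.
\end{equation}
It is a subalgebra and the kernel of a left and right colinear map, so it is a
subobject of $P_1\times P_2$.

\subsection{Principal coactions and frames}\label{frames}

For an object $A$, the subalgebra of coaction invariants is
\[
B:=\{b\in A\mid \Delta_A(ba)=b\,\Delta_A(a)\text{ for all }a\in A\}.
\]

\begin{dfn}[\cite{bh04,hw}]\label{principal}
An object $A$ of $\Alg$ is \emph{principal} if the following conditions hold.
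\begin{enumerate}
\item[(i)] The map $\can\colon A\ot_BA\to A\ot C$,
$a\ot_Ba'\mapsto a\,\Delta_A(a')$, is bijective.
\item[(ii)] The canonical entwining $\psi\colon C\ot A\to A\ot C$,
$c\ot a\mapsto\can(\can^{-1}(1\ot c)\,a)$, is bijective, and the left coaction
is given by ${}_A\Delta(a)=\psi^{-1}(a\ot e)$.
\item[(iii)] The multiplication $B\ot A\to A$ has a left $B$-linear and right
colinear section.
\end{enumerate}
\end{dfn}

None of these conditions is inherited by subobjects in an evident way. We
single out a part of them that is.

\begin{dfn}
A \emph{frame} for an object $A$ is an $A$-bimodule $M$ with a linear map
$\tau\colon C\to M$ such that the maps
\[
j_R\colon A\ot C\to M,\quad a\ot c\mapsto a\,\tau(c),
\qquad
j_L\colon C\ot A\to M,\quad c\ot a\mapsto \tau(c)\,a,
\]
are injective, and the element $g:=\tau(e)$ satisfies
\begin{equation}\label{frame}
ga=a_{(0)}\tau(a_{(1)}),\qquad ag=\tau(a_{(-1)})a_{(0)}
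\qquad\text{for all }a\in A.
\end{equation}
\end{dfn}

Since we ask only for injectivity, a frame for $A$ is also a frame for every
subobject of~$A$. If $(M_i,\tau_i)$ is a frame for $P_i$, $i=1,2$, then
$M_1\oplus M_2$ with $\tau:=(\tau_1,\tau_2)$ is a frame for $P_1\times P_2$,
because all the conditions hold componentwise. Thus \emph{any fibre product of
two objects with frames has a frame}.

In the presence of a frame, the invariants have a left-right symmetric
description:
\begin{equation}\label{B}
B=\{b\in A\mid gb=bg\}
=\{b\in A\mid {}_A\Delta(ab)={}_A\Delta(a)\,b\text{ for all }a\in A\}.
\end{equation}
Indeed, the injection $j_R$ turns $\Delta_A(ba)=b\,\Delta_A(a)$ into $gba=bga$,
and the injection $j_L$ turns ${}_A\Delta(ab)={}_A\Delta(a)\,b$ into $abg=agb$.

\subsection{Connections and a criterion for principality}

For a linear map $\mu\colon C\to A\ot A$, we write
$\mu(c)=\mu(c)\one\ot\mu(c)\two$ and $\bar\mu:=m\circ\mu$. We say that $\mu$ is
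\emph{bicolinear} if
\[
(\id\ot\Delta_A)\circ\mu=(\mu\ot\id)\circ\Delta,\qquad
({}_A\Delta\ot\id)\circ\mu=(\id\ot\mu)\circ\Delta.
\]
A \emph{connection} on $A$ is a bicolinear map $\ell$ with $\bar\ell=\eps$.
(The strong connections of \cite{hw} are the connections with
$\ell(e)=1\ot1$. We shall not need this normalization.)

Suppose that $A$ has a frame. Applying the injections $\id\ot j_R$ and
$j_L\ot\id$, we see that the two colinearity conditions are equivalent,
respectively, to
\begin{equation}\label{bicol}
\mu(c)\one\ot g\,\mu(c)\two=(\mu*\tau)(c),\qquad
\mu(c)\one g\ot\mu(c)\two=(\tau*\mu)(c).
\end{equation}
Multiplying the legs together, we obtain for every bicolinear $\mu$
\begin{equation}\label{central}
(\bar\mu*\tau)(c)=\mu(c)\one g\,\mu(c)\two=(\tau*\bar\mu)(c).
\end{equation}

\begin{lem}\label{calc}
Let $A$ be an object with a frame.
\begin{enumerate}
\item[(i)] If $\mu,\nu\colon C\to A\ot A$ are bicolinear, then so are
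$\bar\mu*\nu$ and $\nu*\bar\mu$.
\item[(ii)] If $\ell$ is a connection, then $s_R(a):=a_{(0)}\ell(a_{(1)})$
defines a left $B$-linear and right colinear section of
$m\colon B\ot A\to A$, and $s_L(a):=\ell(a_{(-1)})a_{(0)}$ defines a left
colinear section of $m\colon A\ot B\to A$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The map $\xi:=\bar\mu*\nu$ is right colinear because the right leg of $\nu$
is untouched. It is left colinear because, by \eqref{bicol}
and~\eqref{central},
\[
\xi(c)\one g\ot\xi(c)\two=(\bar\mu*\tau*\nu)(c)=(\tau*\xi)(c).
\]
For $\nu*\bar\mu$, exchange the sides and use
$\nu*\tau*\bar\mu=\nu*\bar\mu*\tau$.

(ii) The linearity, the colinearity and the equalities
$m\circ s_R=\id=m\circ s_L$ are immediate from the definitions, so only the
ranges need checking. By \eqref{frame} and~\eqref{bicol},
\begin{align*}
g\,s_R(a)&=a_{(0)}\,(\tau*\ell)(a_{(1)})
=a_{(0)}\ell(a_{(1)})\one g\ot\ell(a_{(1)})\two,\\
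s_L(a)\,g&=(\ell*\tau)(a_{(-1)})\,a_{(0)}
=\ell(a_{(-1)})\one\ot g\,\ell(a_{(-1)})\two a_{(0)}.
\end{align*}
As $B$ is the kernel of $x\mapsto gx-xg$, this says that $s_R(a)\in B\ot A$ and
$s_L(a)\in A\ot B$.
\end{proof}

\begin{prop}\label{crit}
An object of $\Alg$ is principal if and only if it has a frame and a
connection.
\end{prop}

\begin{proof}
Both implications use the following form of \eqref{frame}:
\begin{equation}\label{aga}
aga'=j_R\big(aa'_{(0)}\ot a'_{(1)}\big)=j_L\big(a_{(-1)}\ot a_{(0)}a'\big).
\end{equation}

Assume first that $A$ has a frame and a connection $\ell$. Condition~(iii) of
Definition~\ref{principal} holds by Lemma~\ref{calc}(ii). Let $AgA\subseteq M$
be the sub-bimodule generated by $g$. It contains
$\tau(c)=\ell(c)\one g\,\ell(c)\two$ by \eqref{central}. Together with
\eqref{aga}, this shows that $j_R$ and $j_L$ are bijections onto $AgA$, and
that $j_R\circ\can$ is the bimodule map $a\ot_Ba'\mapsto aga'$ onto $AgA$. In
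particular, $\can$ is surjective. It is injective because the map
$a\ot c\mapsto a\,\ell(c)\one\ot_B\ell(c)\two$ sends $\can(a\ot_Ba')$ to the
class of $a\,s_R(a')$, which is $a\ot_Ba'$ by Lemma~\ref{calc}(ii). Next, the
right $A$-linearity of $j_R\circ\can$ gives
\[
j_R\big(\psi(c\ot a)\big)=j_R(1\ot c)\,a=j_L(c\ot a).
\]
Hence $\psi=j_R^{-1}\circ j_L$ is bijective, and
$\psi({}_A\Delta(a))=j_R^{-1}(ag)=a\ot e$. Thus $A$ is principal.

Conversely, let $A$ be principal. Put $M:=A\ot_BA$ and
$\tau(c):=\can^{-1}(1\ot c)$, so that $g=1\ot_B1$. Then $j_R=\can^{-1}$ and
$j_L=\can^{-1}\circ\psi$ are bijective, and \eqref{frame} follows from
$\can(ga)=\Delta_A(a)$ and $\can(ag)=a\ot e=\psi({}_A\Delta(a))$. So we have a
frame. By \eqref{B}, the coactions $\id\ot\Delta_A$ and ${}_A\Delta\ot\id$
descend from $A\ot A$ to $M$. Formula \eqref{aga} shows that $j_R^{-1}$ is right
colinear and $j_L^{-1}$ is left colinear, where $C$ coacts on $A\ot C$ and
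$C\ot A$ through $\Delta$. Since $\tau(c)=j_R(1\ot c)=j_L(c\ot1)$, the map
$\tau$ is colinear on both sides. Now take a section $s$ as in
Definition~\ref{principal}(iii), and define
\[
\chi\colon M\longrightarrow A\ot A,\qquad a\ot_Ba'\longmapsto a\,s(a').
\]
This map is right colinear because $s$ is, and left colinear by \eqref{B}
because $s(A)\subseteq B\ot A$. Also, $m\circ\chi=(\id\ot\eps)\circ\can$.
Therefore $\chi\circ\tau$ is a connection.
\end{proof}

\section{Principality of pullbacks along a surjection}

A fibre product of principal objects has a frame, so all it lacks is a
connection. We first provide the projections needed to lift a connection from
one of the pieces, and then correct the lift.

\subsection{Colinear projections onto ideals}

\begin{lem}\label{proj}
Let $A$ be principal, and let $J$ be a two-sided ideal of $A$ that is a
subcomodule for both coactions. Then there are a right colinear projection
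$r_R$ and a left colinear projection $r_L$ of $A$ onto $J$.
\end{lem}

\begin{proof}
By Proposition~\ref{crit}, we have the sections $s_R$ and $s_L$ of
Lemma~\ref{calc}(ii). Choose a linear projection $\kappa$ of $B$ onto
$B\cap J$, and put
\[
r_R:=m\circ(\kappa\ot\id)\circ s_R,\qquad
r_L:=m\circ(\id\ot\kappa)\circ s_L.
\]
Both maps take values in $J$. They have the stated colinearity because, by
\eqref{B}, the multiplication is right colinear on $B\ot A$ and left colinear on
$A\ot B$. Since $J$ is an ideal and a subcomodule, the formula for $s_R$ gives
\begin{equation}\label{sJ}
s_R(J)\subseteq(B\ot A)\cap(J\ot A)=(B\cap J)\ot A.
\end{equation}
Hence $r_R=m\circ s_R=\id$ on $J$. Likewise, $s_L(J)\subseteq A\ot(B\cap J)$, so
that $r_L=\id$ on~$J$.
\end{proof}

\subsection{Gluing along one surjection preserves principality}

We can now prove the theorem of Hajac and Wagner \cite[Theorem~2.2]{hw}.

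\begin{thm}\label{main}
Let $\pi_i\colon P_i\to P_{12}$, $i=1,2$, be morphisms in $\Alg$, at least one
of them surjective. If $P_1$ and $P_2$ are principal, then so is the fibre
product $P$ given by~\eqref{fp}.
\end{thm}

\begin{proof}
By symmetry, we may take $\pi_1$ to be surjective. Proposition~\ref{crit}
provides each $P_i$ with a frame and a connection $\ell_i$. By
Section~\ref{frames}, both $A:=P_1\times P_2$ and its subobject $P$ have frames,
so it suffices to find a connection on~$P$.

The map $\pr_2\colon P\to P_2$, $(p_1,p_2)\mapsto p_2$, is surjective, and its
kernel $I:=\ker\pi_1\times0$ is an ideal of $A$. Let $r_R$ and $r_L$ be the
projections of $P_1$ onto $\ker\pi_1$ given by Lemma~\ref{proj}. The right
colinear map
\[
P\longrightarrow P,\qquad (p_1,p_2)\longmapsto\big(p_1-r_R(p_1),\,p_2\big),
\]
vanishes on $I$, so it induces a right colinear section
$\alpha_R\colon P_2\to P$ of $\pr_2$. In the same way, $r_L$ yields a left
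colinear section $\alpha_L$. Put
\[
\lambda:=(\alpha_L\ot\alpha_R)\circ\ell_2\colon C\to P\ot P,\qquad
d:=\eps-\bar\lambda\colon C\to P.
\]
Then $\lambda$ is bicolinear, and $d(C)\subseteq I$ because
$\pr_2\circ d=\eps-\bar\ell_2=0$. Identifying $P_1$ with $P_1\times0$, we regard
$\ell_1$ as a bicolinear map into $A\ot A$, and define
\begin{equation}\label{key}
\ell:=\lambda+d*\lambda+d*\ell_1*d.
\end{equation}

The first two terms take values in $P\ot P$. The third takes values in
$IA\ot AI=I\ot I$, which is also contained in $P\ot P$. By Lemma~\ref{calc}(i)
applied to $A$, convolution with $d=\eps-\bar\lambda$ from either side preserves
bicolinearity, so $\ell$ is bicolinear. Finally,
$\bar\ell_1(c)=\eps(c)(1,0)$ and $(1,0)$ acts as the identity on $I$, whence
\[
\bar\ell=(\eps+d)*\bar\lambda+d*\bar\ell_1*d=(\eps+d)*(\eps-d)+d*d=\eps.
\]
Thus $\ell$ is a connection on $P$, and $P$ is principal by
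Proposition~\ref{crit}.
\end{proof}

\begin{rem}
Formula \eqref{key} gives a connection for any left colinear section $\alpha_L$
and any right colinear section $\alpha_R$ of $\pr_2$. If these sections are
unital and $\ell_2(e)=1\ot1$, then $\lambda(e)=1\ot1$ and $d(e)=0$. In this case
$\ell(e)=1\ot1$, so that $\ell$ is a strong connection in the sense
of~\cite{hw}.
\end{rem}

\section{The formula for the standard quantum Hopf fibration}

To illustrate \eqref{key}, we evaluate it for the pullback studied in
\cite[Section~3.1]{hw}. Let $C=\mathbb C[u,u^{-1}]$, with all $u^n$ group-like
and $e=1$. A $\mathbb Z$-graded algebra is an object of $\Alg$ via
$\Delta_A(a)=a\ot u^n$ and ${}_A\Delta(a)=u^{-n}\ot a$ for $a$ of degree $n$.
Let $\mathcal T$ be the Toeplitz algebra, generated by the unilateral shift $S$,
and let $\sigma\colon\mathcal T\to\mathcal C(\mathrm S^1)$, $\sigma(S)=u$, be
the symbol map. We take the algebras
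\[
P_1=\mathcal T\ot C,\qquad P_2=C,\qquad P_{12}=\mathcal C(\mathrm S^1)\ot C,
\]
graded by the factor $C$, and the morphisms $\pi_1=\sigma\ot\id$ and
$\pi_2(u^n)=u^n\ot u^n$. The two pieces are principal, with connections
$\ell_1(u^n)=(1\ot u^{-n})\ot(1\ot u^n)$ and $\ell_2(u^n)=u^{-n}\ot u^n$.

Write $S_n:=S^n$ and $S_{-n}:=(S^*)^n$ for $n\geq0$. For both $\alpha_L$ and
$\alpha_R$ we can use the map $u^n\mapsto v_n:=(S_n\ot u^n,u^n)$,
$n\in\mathbb Z$. Then
\[
\lambda(u^n)=v_{-n}\ot v_n,\qquad d(u^n)=(q_n\ot1,0),\qquad q_n:=1-S_{-n}S_n.
\]
Here $q_n=0$ for $n\geq0$, and $q_n$ is a projection of rank $|n|$ for $n<0$.
Since $q_nS_{-n}=0$, the middle term of \eqref{key} vanishes, and we are left
with
\[
\ell(u^n)=v_{-n}\ot v_n+(q_n\ot u^{-n},0)\ot(q_n\ot u^n,0).
\]
This is the strong connection from which the index pairings of the quantum Hopf
line bundles are computed in \cite[Section~3]{hw}.

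\end{document}
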